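# Representability of equivariant K-theory without the projective bundle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller, Krishna and Østvær proved that equivariant algebraic K-theory is representable in the equivariant motivic homotopy category. We prove this, under the same hypotheses, directly from Quillen's four basic theorems. Homotopy invariance is obtained by comparing two sections of the projective line, without computing its K-theory. We also give short proofs of the purity and rational descent theorems of the same paper.

## 1. Introduction

We keep the conventions of [HKØ]. The base $S$ is separated, Noetherian and of finite dimension. The group scheme $G\to S$ is flat, separated and of finite type; it need not be affine or smooth. We write $\mathrm{Sm}^G_S$ for the category of smooth separated $G$-schemes of finite type over $S$. The action on $\mathbb A^1$ and $\mathbb P^1$ is trivial.

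For a $G$-scheme $X$, let $K(X)$ and $K'(X)$ be the connective K-theory spectra of equivariant vector bundles and of equivariant coherent sheaves. Put $K_n(X)=\pi_nK(X)$. Let $\mathcal K^G$ be the presheaf of spaces $\Omega^\infty K$, rectified as usual.

The main theorem is [HKØ, Theorem 1.1], in the precise form of their §5.

**Theorem A.** *Suppose that $S$ is regular and that, on every object of $\mathrm{Sm}^G_S$, each equivariant coherent sheaf is a quotient of an equivariant vector bundle. Then there are natural isomorphisms*
$$K_n(X)\cong[S^n\wedge X_+,\mathcal K^G]_{\mathrm H^G_\bullet(S)}\qquad(X\in \mathrm{Sm}^G_S,\ n\ge0).$$

### Known proofs

The content of Theorem A is Nisnevich excision and $\mathbb A^1$-invariance. In [HKØ], excision is deduced from Thomason's localization theorem, and $\mathbb A^1$-invariance is quoted from [T1, §4]. Krishna and Ravi [KR] later proved excision for a class of possibly singular quotient stacks, using compact generation of derived categories.

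The harder half is $\mathbb A^1$-invariance. I know three routes to it.

- Thomason deduces it from his equivariant projective bundle theorem [T1, Theorem 3.1]. Only the case of $\mathbb P^1$ is needed, and this is the simplest previous proof known to me.
- Quillen's method [Q, §6], extended to Noetherian abelian categories by Mochizuki and Sannai [MS], first computes the K-theory of graded modules.
- Burklund and Levy [BL, §5] use Nil K-theory and a dévissage theorem that rests on Barwick's theorem of the heart.

### What is new

The simplification is in §3.2, which removes the projective bundle theorem from the proof. Even for $p:\mathbb P^1_X\to X$, that theorem needs four ingredients:

1. the pushforward $p_*$;
2. the cohomology of the sheaves $\mathcal O(i)$;
3. the projection formula;
4. a proof that two twists generate, by canonical resolutions or a semiorthogonal decomposition.

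We use only the first. The rest is replaced by a one-line comparison of the tautological section with the zero section.

Comparing sections is the basic idea of rigidity arguments [Su], and the property in Step 3 below is a form of the $\mathbb P^1$-rigidity of [KSY, §6.1]. I have not seen it used to prove homotopy invariance of K-theory. The localization argument in §3.1 is essentially Thomason's. It is written out so that no theorem of equivariant K-theory is assumed.

The introduction of [HKØ] states two further theorems, on purity and on rational descent. Sections 4 and 5 prove these as well, each with its own comparison to earlier work. They are not needed for Theorem A. None of the three statements is new, and no result of [HKØ] is used.

## 2. Inputs

We use these theorems from [Q, §§3–5].

- **Additivity.** A short exact sequence $F'\to F\to F''$ of exact functors gives $F_*=F'_*+F''_*$ on K-groups.
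- **Resolution.** Let $\mathcal P$ be a full additive subcategory of an abelian category $\mathcal A$, closed under extensions and kernels of epimorphisms. If every object has a finite resolution by $\mathcal P$, then $K(\mathcal P)\simeq K(\mathcal A)$. The dual statement also holds.
- **Dévissage.** Let $\mathcal B\subset\mathcal A$ be a full subcategory closed under subobjects, quotients and finite sums. If every object has a finite filtration with quotients in $\mathcal B$, then $K(\mathcal B)\simeq K(\mathcal A)$.
- **Localization.** A Serre subcategory $\mathcal B\subset\mathcal A$ gives a fibre sequence of connective spectra $K(\mathcal B)\to K(\mathcal A)\to K(\mathcal A/\mathcal B)$.

Since $G$ is flat, equivariant quasi-coherent sheaves form an abelian category, with exactness tested on underlying sheaves. By flat base change, direct images along equivariant maps of Noetherian schemes are equivariant.

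A *distinguished square* is the cartesian square formed by an invariant open $U\subset X$ and an equivariant étale map $Y\to X$ that is an isomorphism over $(X\setminus U)_{\rm red}$.

The motivic model structure is defined in [HKØ, §§3.2, 4.1] as a left Bousfield localization of the projective structure on simplicial presheaves on $\mathrm{Sm}^G_S$. Its fibrant objects are the local ones [Hi, Proposition 3.4.1]. These are the presheaves $F$ of Kan complexes such that:

- **(N)** $F(\emptyset)$ is contractible, and $F$ takes distinguished squares to homotopy cartesian squares;
- **(H)** $F(X)\to F(\mathbb A^1_X)$ is a weak equivalence for all $X$.

The object $S^n\wedge X_+$ is cofibrant. So for a pointed $F$ satisfying (N) and (H), the Yoneda lemma gives $[S^n\wedge X_+,F]=\pi_nF(X)$. It therefore suffices to prove (N) and (H) for the presheaf of spectra $K$, and then apply $\Omega^\infty$.

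## 3. Proof of Theorem A

Each $X\in\mathrm{Sm}^G_S$ is regular of finite dimension. By hypothesis, every equivariant coherent sheaf has a resolution by equivariant vector bundles, and by regularity its high syzygies are locally free. Resolution gives
$$K(X)\simeq K'(X),$$
compatibly with flat pullback. We identify the two.

### 3.1. Excision

Let $X$ be any Noetherian $G$-scheme. Let $j:U\to X$ be an invariant open subscheme, with complement the closed subset $Z$. Write $\mathrm{Coh}^G_Z(X)$ for the equivariant coherent sheaves supported in $Z$.

**Lemma 1.** *Restriction is an equivalence $\mathrm{Coh}^G(X)/\mathrm{Coh}^G_Z(X)\to\mathrm{Coh}^G(U)$. Hence the fibre of $K'(X)\to K'(U)$ is $K(\mathrm{Coh}^G_Z(X))$.*

*Proof.* The functor is exact and kills no nonzero object, so it is faithful.

A map $F_1|_U\to F_2|_U$ gives maps $F_1\to j_*j^*F_2\leftarrow F_2$. The sum $F_3$ of their images is coherent, and $F_2\to F_3$ is an isomorphism on $U$. The fraction $F_1\to F_3\leftarrow F_2$ lifts the given map, so the functor is full.

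It remains to extend a given $F\in\mathrm{Coh}^G(U)$ to $X$. Put $Q=j_*F$, and choose a coherent subsheaf $M\subset Q$, not necessarily invariant, with $M|_U=F$. Let $a,q:G\times_S X\to X$ be the action and the projection. Let $G$ act on $G\times_SX$ by left translation on the first factor, so that $a$ is equivariant and $q$ is invariant. By the cocycle condition, $a^*Q\cong q^*Q\to q^*(Q/M)$ is equivariant. So
$$\widetilde F=\ker\big(Q\to a_*q^*(Q/M)\big)$$
is an equivariant quasi-coherent sheaf. Restricting along the identity section of $G$ shows that $\widetilde F\subset M$, so $\widetilde F$ is coherent. The sheaf $a_*q^*(Q/M)$ vanishes on $U$, because $a^{-1}U=q^{-1}U$. Hence $\widetilde F|_U=F$. ∎

Now let $U\subset X$ and $f:Y\to X$ form a distinguished square, and let $I$ be the ideal of $Z_{\rm red}$. Over each $V(I^m)$, the map $f$ is étale and an isomorphism on reductions, hence an isomorphism. Every coherent sheaf supported in $Z$ or in $f^{-1}Z$ is killed by some $I^m$.

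It follows that $f^*$ and $f_*$ are inverse equivalences between $\mathrm{Coh}^G_Z(X)$ and $\mathrm{Coh}^G_{f^{-1}Z}(Y)$. Indeed, the unit and counit are equivariant, and they are isomorphisms of underlying sheaves. (The ideal $I$ need not be invariant.)

By Lemma 1, $f^*$ identifies the fibres of $K(X)\to K(U)$ and $K(Y)\to K(f^{-1}U)$. Also $K(\emptyset)=0$. This proves (N).

### 3.2. Homotopy invariance

Let $x,y$ be homogeneous coordinates on $\mathbb P^1$, and put $t=x/y$. Let $Y\in\mathrm{Sm}^G_S$, and let $p:\mathbb P^1_Y\to Y$ be the projection.

**Step 1.** *There is a homomorphism $p_*:K_n(\mathbb P^1_Y)\to K_n(Y)$ with $p_*s_*=\mathrm{id}$ for every equivariant section $s$ of $p$.*

This is the usual pushforward, constructed as in [Q, §7]. Let $\mathcal C\subset\mathrm{Coh}^G(\mathbb P^1_Y)$ consist of the sheaves with $R^1p_*F=0$. It is closed under extensions, and also under quotients since $R^2p_*=0$. Every $F$ embeds in $F(m)^{\oplus2}$ by $(x^m,y^m)$. For large $m$ the target lies in $\mathcal C$, by Serre vanishing, and hence so does the cokernel.

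The dual resolution theorem gives $K(\mathcal C)\simeq K'(\mathbb P^1_Y)$. The functor $p_*:\mathcal C\to \mathrm{Coh}^G(Y)$ is exact, the functor $s_*$ lands in $\mathcal C$, and $p_*s_*\cong\mathrm{id}$.

**Step 2.** *Restriction $j^*:K_n(\mathbb P^1_Y)\to K_n(\mathbb A^1_Y)$ is surjective.*

Apply Lemma 1, and dévissage by powers of the invariant ideal of the section $\infty$. We get an exact sequence
$$K_n(\mathbb P^1_Y)\xrightarrow{j^*}K_n(\mathbb A^1_Y)\to K_{n-1}(Y)\xrightarrow{\infty_*}K_{n-1}(\mathbb P^1_Y),$$
where $K_{-1}=0$. The last map is injective by Step 1.

**Step 3.** *For an invariant function $c$ on $Y$, let $s_c=[c:1]$ be the corresponding section of $p$. Then $s_c^*:K_n(\mathbb P^1_Y)\to K_n(Y)$ does not depend on $c$.*

For equivariant vector bundles $E$ on $\mathbb P^1_Y$, the sequence
$$0\to E(-1)\xrightarrow{\,x-cy\,}E\to s_{c*}s_c^*E\to0$$
is a short exact sequence of exact functors with values in $\mathrm{Coh}^G(\mathbb P^1_Y)$. Additivity gives $s_{c*}s_c^*\xi=\xi-\xi(-1)$ for $\xi\in K_n(\mathbb P^1_Y)$. Applying $p_*$ gives
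$$s_c^*\xi=p_*\big(\xi-\xi(-1)\big),$$
and the right side does not involve $c$.

**Step 4.** *For the projection $\pi:\mathbb A^1_X\to X$, the map $\pi^*:K_n(X)\to K_n(\mathbb A^1_X)$ is bijective.*

It is injective because $\pi$ has a section.

For surjectivity, apply Step 3 to $Y=\mathbb A^1_X$ and the functions $t$ and $0$. Let $\rho:\mathbb P^1_Y\to\mathbb P^1_X$ be induced by $\pi$. Then $\rho s_t$ is the inclusion $j:\mathbb A^1_X\to\mathbb P^1_X$, and $\rho s_0=s_0\pi$. So on $K_n(\mathbb P^1_X)$ we have
$$j^*=s_t^*\rho^*=s_0^*\rho^*=\pi^*s_0^*.$$
The left side is surjective by Step 2, applied to $X$. Hence $\pi^*$ is surjective.

This proves (H) and completes the proof of Theorem A. ∎

## 4. Purity and blow-ups

Let $Z\subset X$ be a closed immersion in $\mathrm{Sm}^G_S$, with ideal $I$, complement $U$ and normal bundle $N$. Let $X'$ be the blow-up of $X$ along $Z$, with exceptional divisor $E$.

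The deformation space $D=\operatorname{Spec}_X\mathcal O_X[t,I/t]$ is smooth over $S$ and contains $Z\times\mathbb A^1$. Its fibres over $t=1$ and $t=0$ are $X$ and $N$. There are maps
$$\frac XU\xrightarrow{\ \alpha\ }\frac{D}{D\setminus (Z\times\mathbb A^1)}\xleftarrow{\ \beta\ }\frac N{N\setminus Z},\qquad\quad \gamma:Z\sqcup_E(X'/U)\to X/U .$$
In [HKØ], the blow-up of $X\times\mathbb A^1$ along $Z\times0$ is used in place of $D$. This is equivalent by excision, since $D$ is an open neighbourhood of $Z\times \mathbb A^1$ in it.

**Theorem B.** *Let $G$ be a finite constant group whose order is invertible on $S$. Then $\alpha$, $\beta$ and $\gamma$ are motivic equivalences. In particular, $X/U\simeq\mathrm{Th}(N)$.*

Here $S$ need not be regular. In [HKØ, Theorem 1.3 and §7], this is proved for abelian $G$ over a perfect field with enough roots of unity. Hoyois [Ho] removed these restrictions and treated tame group schemes.

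Both follow the outline of Morel and Voevodsky [MV], as we do. The geometric step is to find a common étale neighbourhood of $Z$ in $X$ and in $N$. For this, [HKØ] uses étale charts into representations, and [Ho] first constructs an equivariant retraction onto $Z$ by lifting theorems. We obtain the neighbourhood as a single inverse image.

**Lemma 2.** *If $X$ is affine, there are a closed immersion $Z\subset W$ in $\mathrm{Sm}^G_S$ and equivariant étale maps $X\leftarrow W\to N$. Each is the identity on $Z$, and under each the preimage of $Z$ is $Z$.*

*Proof.* We use two elementary facts.

(i) On the affine scheme $Z$, an equivariant surjection from a quasi-coherent sheaf onto a vector bundle has an equivariant section. To see this, average any section over $G$.

(ii) A map of smooth closed pairs that is the identity on $Z$ and an isomorphism on conormal sheaves is étale along $Z$. This follows from the conormal sequence and the Jacobian criterion.

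Put $C=I/I^2$ and $\Omega=\Omega_{X/S}|_Z$. By (i), the conormal sequence $0\to C\to\Omega\to\Omega_{Z/S}\to 0$ splits. The resulting retraction $r:\Omega\to C$ embeds $N=\operatorname{Spec}\operatorname{Sym}C$ in $T=\operatorname{Spec}\operatorname{Sym}\Omega$.

Embed $Z$ diagonally in the affine scheme $Z\times_SX$, with ideal $J$. View $J$ as an $\mathcal O(Z)$-module through the first projection. By (i), the surjection $J\to J/J^2=\Omega$ has an equivariant section. This section defines an equivariant $Z$-morphism
$$\varphi:Z\times_SX\to T,$$
which is étale along $Z$ by (ii). Put
$$W=\varphi^{-1}(N).$$

By base change, $W\to N$ is étale along $Z$. So $W$ is smooth near $Z$, and the conormal sheaf of $Z$ in $W$ is the quotient $r:\Omega\to C$. The second projection $W\to X$ induces on conormal sheaves the composite $C\to\Omega\xrightarrow{r}C$, which is the identity. So it too is étale along $Z$.

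Replace $W$ by the invariant open subset on which both maps are étale. Under either map, the preimage of $Z$ is étale and separated over $Z$ and has a section. It is therefore $Z\sqcup R$, with $R$ closed and invariant. Remove both sets $R$. ∎

*Proof of Theorem B.* Call a pair $(X,Z)$ *good* if the theorem holds for it. Call $X$ good if all pairs $(X,Z)$ are good. The pushouts below are along monomorphisms, so they are homotopy pushouts.

*Zero sections are good.* If $X=N$, then $D=\operatorname{Spec}\operatorname{Sym}(C/t)[t]\cong N\times\mathbb A^1$. The maps $\alpha$ and $\beta$ come from the inclusions at $1$ and $0$, so they are equivalences. Both $Z\to X$ and $E\to X'$ are zero sections of vector bundles, hence equivalences by scaling. So $Z\sqcup_EX'\to X$ is an equivalence. Collapsing $U$ gives $\gamma$.

*Affine schemes are good.* Formation of $D$ and $X'$ commutes with étale base change. By the distinguished squares, an étale map of pairs that is an isomorphism over $Z$ therefore induces equivalences on the sources and targets of $\alpha,\beta,\gamma$. Now apply Lemma 2.

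*Gluing.* For $V$ étale over $X$, consider these sources and targets for the pair $(V,V\times_XZ)$. They are built by homotopy pushouts from the point and from schemes $V\times_XP$, for fixed $G$-schemes $P$ over $X$. Distinguished squares are stable under base change. Hence $X$ is good whenever the other three corners of a distinguished square over $X$ are good.

In a quasi-affine $G$-scheme, each orbit lies in an affine open, and intersecting its translates gives an invariant affine open. Induction on the size of an invariant affine cover shows that quasi-affine schemes are good.

*The general case.* Choose a maximal good invariant open $A\subset X$. Suppose that $B=(X\setminus A)_{\rm red}$ is nonempty. Let $b$ be a generic point of $B$, with set-theoretic stabilizer $H$. Choose an affine open $V\subset X$ that contains $b$ and misses the other irreducible components of $B$. Intersecting its $H$-translates, we may assume that $V$ is $H$-stable.

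The sets $g(V\cap B)$, for $g\in G/H$, are pairwise disjoint. So the étale map $Y=G\times^HV\to X$ is an open immersion over $B$. Thus $A$ and $Y$ form a distinguished square over $A\cup GV$. Here $Y$ is affine and $Y\times_XA$ is quasi-affine. So $A\cup GV$ is good, contradicting maximality. ∎

## 5. Rational descent

Let $G$ be any finite constant group and $k$ any field. Call an equivariant étale map $Y\to X$ a *cover* if $Y(L)^H\to X(L)^H$ is surjective for all subgroups $H$ and all separably closed fields $L$ over $k$. Fixed point Nisnevich covers and isovariant étale covers have this property.

A *hypercover* is an augmented simplicial object $U_\bullet\to U_{-1}=X$ of $\mathrm{Sm}^G_k$ whose matching maps are covers.

**Theorem C.** *For every hypercover, $K(X)_{\mathbb Q}\to\operatorname{holim}_\Delta K(U_\bullet)_{\mathbb Q}$ is an equivalence.*

For presheaves taking finite disjoint unions to products, descent may be tested on hypercovers of this kind [DHI, §§9–10]. So Theorem C gives descent in the fixed point Nisnevich and isovariant étale topologies, which is [HKØ, Theorem 1.2 and §6.3].

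The proof in [HKØ] uses quotient algebraic spaces, a theory of equivariant $K_0$-presheaves, and a comparison of three descent spectral sequences. We use Thomason's older method of reduction to fields and transfer [T2]. For earlier isovariant descent results of Thomason and Joshua, see [T3] and [Kh, §5]. Our only addition to that method is to finish with simplicial $G$-sets, so that no quotient of $X$ is needed.

*Proof.* On a smooth separated $k$-scheme, every coherent sheaf is a quotient of a vector bundle $P$. An equivariant sheaf is then an equivariant quotient of $\bigoplus_g g^*P$. So $K\simeq K'$ on $\mathrm{Sm}^G_k$, as in §3.

For a Noetherian $G$-scheme $Z$ over $X$, let $\mathcal E(Z)$ be the coaugmented cosimplicial spectrum
$$m\mapsto K'(U_m\times_XZ)_{\mathbb Q}\qquad(m\ge-1).$$
We must show that $\mathcal E(X)$ is a homotopy limit diagram.

*Reduction to orbits.* Let $\mathcal E_d$ be the filtered colimit of the $\mathcal E(Z)$ over the reduced invariant closed $Z\subset X$ of dimension at most $d$. Then $\mathcal E_{-1}=0$ and $\mathcal E_{\dim X}=\mathcal E(X)$.

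By Lemma 1 and dévissage, the cofibre $\mathcal E_d/\mathcal E_{d-1}$ is the colimit of the $\mathcal E(Z\setminus Z')$, where $Z'\subset Z$ is invariant and closed of dimension less than $d$. Coherent sheaves, their morphisms and their $G$-structures spread out from generic points, and K-theory commutes with filtered colimits. So, as in [Q, §7.5],
$$\mathcal E_d/\mathcal E_{d-1}\simeq\bigoplus_O\mathcal E(O).$$
Here $O=\coprod_{z\in Gx}\operatorname{Spec}k(z)$ runs through the orbits of points $x$ with $d$-dimensional closure.

It suffices to prove that each coaugmented cochain complex $\pi_q\mathcal E(O)$ is exact. The same then holds for the direct sum. Its Bousfield–Kan spectral sequence is concentrated on the zero line, so $\mathcal E_d/\mathcal E_{d-1}$ is a homotopy limit diagram. Induction on $d$ then gives the theorem.

*A single orbit.* The ring $F=\mathcal O(O)^G$ is a field, and $O$ is finite étale over $F$ by Artin's lemma. So each $V_m=U_m\times_XO$ is finite étale over $F$. Let $T_m$ be the finite $G$-set of its points over a separable closure $F^s$.

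The hypercover condition says that $T_\bullet^H\to T_{-1}^H$ is a trivial Kan fibration for every $H$. Thus $T_\bullet\to T_{-1}$ has the right lifting property against all maps $G/H\times(\partial\Delta^m\subset\Delta^m)$, and hence against all monomorphisms of simplicial $G$-sets. It is therefore an equivariant simplicial homotopy equivalence.

Functors applied degreewise preserve simplicial homotopies. So for every finite extension $F'/F$, the coaugmented complex
$$K'_q(T_\bullet\times\operatorname{Spec}F')_{\mathbb Q}$$
is exact.

Fix a degree $m$, and choose a finite extension $F'\subset F^s$ that splits $V_{-1},\dots,V_{m+1}$. In these degrees, $V_\bullet\otimes_FF'=T_\bullet\times\operatorname{Spec}F'$. So $K'_q(V_\bullet\otimes_FF')_{\mathbb Q}$ is exact in degree $m$.

Pullback and pushforward along $V_\bullet\otimes_FF'\to V_\bullet$ are maps of complexes, the latter by flat base change. Their composite is induced by $M\mapsto M\otimes_FF'$, so it is multiplication by $[F':F]$. Hence $K'_q(V_\bullet)_{\mathbb Q}$ is a retract of that complex, and it is also exact in degree $m$. ∎

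## References

- **[BL]** R. Burklund, I. Levy, *On the K-theory of regular coconnective rings*, arXiv:2112.14723.
- **[DHI]** D. Dugger, S. Hollander, D. Isaksen, *Hypercovers and simplicial presheaves*, Math. Proc. Cambridge Philos. Soc. 136 (2004).
- **[HKØ]** J. Heller, A. Krishna, P. A. Østvær, *Motivic homotopy theory of group scheme actions*, J. Topol. 8 (2015); arXiv:1408.2348.
- **[Hi]** P. Hirschhorn, *Model categories and their localizations*, AMS, 2003.
- **[Ho]** M. Hoyois, *The six operations in equivariant motivic homotopy theory*, Adv. Math. 305 (2017); arXiv:1509.02145.
- **[Kh]** A. Khan, *K-theory and G-theory of derived algebraic stacks*, arXiv:2012.07130.
- **[KR]** A. Krishna, C. Ravi, *Algebraic K-theory of quotient stacks*, arXiv:1509.05147.
- **[KSY]** B. Kahn, S. Saito, T. Yamazaki, *Reciprocity sheaves*, arXiv:1402.4201.
- **[MS]** S. Mochizuki, A. Sannai, *Homotopy invariance of higher K-theory for abelian categories*, arXiv:1304.3784.
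- **[MV]** F. Morel, V. Voevodsky, *$\mathbb A^1$-homotopy theory of schemes*, Publ. Math. IHÉS 90 (1999).
- **[Q]** D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, 1973.
- **[Su]** A. Suslin, *On the K-theory of algebraically closed fields*, Invent. Math. 73 (1983).
- **[T1]** R. Thomason, *Algebraic K-theory of group scheme actions*, Ann. of Math. Stud. 113, 1987.
- **[T2]** R. Thomason, *Algebraic K-theory and étale cohomology*, Ann. Sci. École Norm. Sup. 18 (1985).
- **[T3]** R. Thomason, *Equivariant algebraic vs. topological K-homology Atiyah–Segal-style*, Duke Math. J. 56 (1988).
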